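\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Recurrent words of prescribed complexity]{A short construction of recurrent words of prescribed complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld, Moreira and Zelmanov proved that every non-decreasing function $f$ with $f(n)\geq n+1$ and $f(2n)\leq f(n)^2$ is, up to asymptotic equivalence, the complexity function of a recurrent infinite word. We give a short, self-contained proof. The word is binary and is defined by a single recursion $w_{k+1}=w_kB_kw_k$, in which $B_k$ is a list of words whose ones are far apart.
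\end{abstract}

\maketitle

\section{Introduction}

Consider a right-infinite word $w$ over a finite alphabet. A factor of $w$ is a finite block of consecutive letters of $w$, and the complexity function of $w$ is:
$$ p_w(n)=\#\{\text{Factors of}\ w\ \text{of length}\ n\}. $$
The word $w$ is recurrent if each of its factors occurs in it infinitely often.

Three restrictions on $p_w$ are classical:
\begin{enumerate}[(i)]
\item Monotonicity: $p_w(n)\leq p_w(n+1)$;
\item Submultiplicativity: $p_w(n+m)\leq p_w(n)p_w(m)$;
\item The Morse--Hedlund gap \cite{MH}: unless $p_w$ is bounded, $p_w(n)\geq n+1$ for all $n$.
\end{enumerate}

Some functions with these properties are not complexity functions \cite{Cas97}. However, Greenfeld, Moreira and Zelmanov \cite{GMZ} showed that no other obstruction survives on a large scale. For non-decreasing functions $f,g\colon\mathbb{N}\rightarrow\mathbb{N}$, where $\mathbb{N}=\{1,2,\dots\}$, the notation $f\preceq g$ means that there are constants $C,D$ with $f(n)\leq Cg(Dn)$ for all $n$. The two functions are asymptotically equivalent, $f\sim g$, when $f\preceq g\preceq f$.

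\begin{thm}[{\cite[Theorem 1.1]{GMZ}}] \label{thm:main}
Suppose that $f\colon\mathbb{N}\rightarrow\mathbb{N}$ is non-decreasing and that $f(n)\geq n+1$ and $f(2n)\leq f(n)^2$ for all $n$. Then $f\sim p_w$ for some recurrent infinite word $w$.
\end{thm}

The purpose of this note is to give a simpler proof of this theorem. The proof also shows that two letters always suffice, and it gives explicit constants.

The construction in \cite{GMZ} assembles the words of each scale from those of the previous scale. It moves between three routines according to the local growth of $f$, and both recurrence and the complexity estimates have to be followed through these routines. Here the scales are treated independently and in the same way. For each $k$ we take a length $n_k$ at which $f$ reaches $4^k$. We then write down a word $B_k$ of length about $4^k$ which has at least $4^k$ distinct factors of length about $n_k$, and in which the ones are spaced as widely as $f$ permits. The word $w$ is the limit of $w_{k+1}=w_kB_kw_k$. Recurrence and the lower bound on $p_w$ are built in. For the upper bound, the early words $B_k$ contribute few factors because they are short, and the late ones contribute few factors because they are sparse.

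The ingredients come from earlier work. The closest is the characterization of growth functions of hereditary languages by Bell and Zelmanov \cite{BZ}. The function $s_d$ below is their $h_{d+1}$, Lemma \ref{lem:sparse} is contained in the proofs in \cite[Section 3]{BZ}, and the choice of the smallest affordable gap is a simplified form of a choice made in \cite[Section 4]{BZ}. Gaining a factor of $n$ by sliding a window over a word padded with zeros is the argument of \cite[Corollary 4.3]{GMZ}. Concatenating lists of words goes back to Champernowne \cite{Ch}, and recursions of the form $w_{k+1}=w_kB_kw_k$ (sesquipowers) are the standard description of recurrent words \cite[Chapter 4]{Lo}. Our contribution is the way these are combined. In particular, we index the stages by the values of $f$ and cut the $k$-th list to length proportional to $4^k$, which removes the need to track how $f$ oscillates. Everything we use is proved below.

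Other realization results concern narrower classes of functions, often with stronger dynamical conclusions. Words of intermediate complexity were constructed by Cassaigne \cite{Cas02}, and binary words of complexity $\Theta(n^\beta)$, $\beta>1$, by Blanchet-Sadri, Chen and Munteanu \cite{BCM}. Recently, functions of the form $na(n)$ with $a$ non-decreasing were realized by minimal subshifts: see \cite[Theorem 1.8]{GLMZ} for unbounded submultiplicative $a$, and \cite[Theorem 4.3]{CL} for $a(2n)=O(a(n))$. These results do not contain Theorem \ref{thm:main}. Indeed, $f(n)\sim na(n)$ forces $f(n)/n$ to be bounded or to tend to infinity, and neither holds for the admissible function $f(n)=\min\{2^{2^j}\mid j\geq 0,\ 2^{2^j}>n\}$.

\section{Counting sparse words} \label{sec:sparse}

We work over the alphabet $\{0,1\}$ and denote the length of a finite word $u$ by $|u|$.

\begin{defn}
Let $d\geq 0$ be an integer. A finite word is \emph{$d$-sparse} if it is a concatenation of copies of $0$ and $10^d$; equivalently, if each $1$ in it is immediately followed, within the word, by at least $d$ zeros. We let $s_d(n)$ be the number of $d$-sparse words of length $n$.
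\end{defn}

The following properties are immediate, and we use them freely:
\begin{itemize}
\item A concatenation of $d$-sparse words is $d$-sparse. In particular, $s_d(n)\leq s_d(n+1)$.
\item A $d$-sparse word is $d'$-sparse for all $d'\leq d$.
\item If $v$ is a factor of a $d$-sparse word and $m\geq d$, then $v0^m$ is $d$-sparse.
\end{itemize}

\begin{lem} \label{lem:sparse}
We have $s_d(n)^2\leq s_d(2n)$ for $d\geq 0$, and $s_{d-1}(n)\leq s_d(2n)$ for $d\geq 1$.
\end{lem}

\begin{proof}
For the first inequality, concatenate two $d$-sparse words of length $n$. For the second, insert a $0$ after every letter of a $(d-1)$-sparse word of length $n$; each $1$ is then followed by at least $2d-1\geq d$ zeros. Both operations are injective.
\end{proof}

From now on, fix $f$ as in Theorem \ref{thm:main} and an integer $b\geq 2$ with $2^b\geq f(1)$. We call $n$ \emph{dyadic} if $n\in\{1,2,4,8,\dots\}$. For dyadic $n$, let:
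$$ d(n)=\min\{d\geq 0\mid s_d(n)\leq f(n)\}. $$

\begin{lem} \label{lem:gap}
For every dyadic $n$, the number $d(n)$ is well-defined and:
\begin{enumerate}[(i)]
\item $d(n)\leq n/2$;
\item $d(n)\leq d(2n)$;
\item $s_{d(n)}(bn)\geq f(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$ we have $s_0(1)=2\leq f(1)$. For $n=2m$, an $m$-sparse word of length $2m$ has at most one $1$, located in its first half, so $s_m(2m)=m+1\leq f(2m)$. Hence $d(n)$ exists and (i) holds.

For $d=d(2n)$, Lemma \ref{lem:sparse} gives:
$$ s_d(n)^2\leq s_d(2n)\leq f(2n)\leq f(n)^2. $$
Thus $s_d(n)\leq f(n)$, which proves (ii).

Finally, let $d=d(n)$. If $d\geq 1$, then $s_d(bn)\geq s_d(2n)\geq s_{d-1}(n)>f(n)$ by Lemma \ref{lem:sparse} and the minimality of $d$. If $d=0$, then $s_0(bn)=2^{bn}\geq f(1)^n\geq f(n)$, where the last inequality is obtained by iterating $f(2m)\leq f(m)^2$. This proves (iii).
\end{proof}

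\section{Construction} \label{sec:construction}

For each $k\geq 0$, let $n_k$ be the least dyadic number with $f(n_k)\geq 4^k$. Since $f(4^k)>4^k$, we have $n_k\leq 4^k$, and so $n_k$ divides $4^k$.

Fix $k$ and write $n=n_k$ and $r=4^k/n$. By Lemma \ref{lem:gap}(iii), the number of $d(n)$-sparse words of length $bn$ is at least $f(n)\geq 4^k\geq r$. Let $u_1,\dots,u_r$ be the first $r$ of them in lexicographic order, and form the concatenation:
\begin{equation} \label{eqn:B}
B_k=\prod_{i=1}^{r}\left(0^n\ 10^{n-1}\ u_i\ 0^n\right).
\end{equation}
The word $B_k$ has length $(b+3)4^k$, and it begins and ends with $0^{n_k}$. It is $d(n_k)$-sparse, since $d(n_k)<n_k$ by Lemma \ref{lem:gap}(i).

Let $w_0$ be the empty word, and put:
\begin{equation} \label{eqn:w}
w_{k+1}=w_k\,B_k\,w_k.
\end{equation}
By induction, $|w_k|=\frac{b+3}{2}(4^k-2^k)$. Each $w_k$ is a prefix of $w_{k+1}$, so these words converge to an infinite word $w$. This completes the construction. Here is what it gives at the two extremes.

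\begin{exmpl}
Take $f(n)=n+1$ and $b=2$. Then $n_k=4^k$ and each list consists of the zero word alone, so $B_k=0^{4^k}10^{4^{k+1}-1}$.
\end{exmpl}

\begin{exmpl}
Take $f(n)=2^n$ and $b=2$. Then $d(n)=0$ for all dyadic $n$, and $n_k$ is the least dyadic number which is at least $2k$. The words listed in $B_k$ are the binary expansions of $0,1,\dots,4^k/n_k-1$, written with $2n_k$ digits.
\end{exmpl}

\section{Properties and complexity of $w$} \label{sec:complexity}

\begin{lem} \label{lem:recurrent}
For every $k$ there are indices $l_1,l_2,\ldots\geq k$ such that:
\begin{equation} \label{eqn:decomposition}
w=w_k\,B_{l_1}\,w_k\,B_{l_2}\,w_k\,B_{l_3}\cdots.
\end{equation}
In particular, $w$ is recurrent.
\end{lem}

\begin{proof}
By \eqref{eqn:w} and induction on $j\geq k$, the word $w_j$ consists of $2^{j-k}$ copies of $w_k$, with one word $B_l$, $l\geq k$, between any two consecutive copies. This decomposition of $w_{j+1}$ extends that of $w_j$, which gives \eqref{eqn:decomposition}. Every factor of $w$ lies in some prefix $w_k$, and hence occurs infinitely often.
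\end{proof}

\begin{lem} \label{lem:lower}
For every dyadic $m$, we have $f(m)\leq 4p_w((b+2)m)$.
\end{lem}

\begin{proof}
Choose $k\geq 0$ with $4^k\leq f(m)<4^{k+1}$. Then $n:=n_k\leq m$. In the notation of \eqref{eqn:B}, the words
$$ 0^j\ 10^{n-1}\ u_i\ 0^{n-j},\qquad 1\leq i\leq r,\quad 1\leq j\leq n, $$
have length $(b+2)n$ and are factors of $B_k$, hence of $w$. They are pairwise distinct: the position of the first non-zero letter determines $j$, after which $u_i$ can be read off. Therefore:
$$ p_w((b+2)m)\geq p_w((b+2)n)\geq rn=4^k>f(m)/4, $$
as required.
\end{proof}

\begin{lem} \label{lem:upper}
For every dyadic $m$, we have $p_w(m)\leq(2b+8)f(2m)$.
\end{lem}

\begin{proof}
Choose $k\geq 1$ with $4^{k-1}\leq f(2m)<4^k$, and let $d=d(2m)$. For every $l\geq k$ we have $f(n_l)\geq 4^l>f(2m)$, so $n_l>2m$ because $f$ is non-decreasing. Hence $B_l$ begins and ends with $0^m$. Moreover, $B_l$ is $d$-sparse, since $d(n_l)\geq d$ by Lemma \ref{lem:gap}(ii).

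Let $v$ be a factor of $w$ of length $m$. An occurrence of $v$ in \eqref{eqn:decomposition} either meets one of the displayed copies of $w_k$, or lies inside one of the words $B_{l_i}$.

In the first case, $v$ is a factor of $0^mw_k0^m$. This leaves at most $|w_k|+m+1$ possibilities for $v$.

In the second case, $v$ is a factor of a $d$-sparse word. As $d\leq m$ by Lemma \ref{lem:gap}(i), the word $v0^m$ is $d$-sparse, of length $2m$. This leaves at most $s_d(2m)\leq f(2m)$ possibilities for $v$.

Since $|w_k|\leq\frac{b+3}{2}4^k\leq(2b+6)f(2m)$ and $m+1\leq f(2m)$, the total is at most $(2b+8)f(2m)$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm:main}}]
The word $w$ is recurrent by Lemma \ref{lem:recurrent}. Given $n\in\mathbb{N}$, let $m$ be the dyadic number with $n\leq m<2n$. Both $f$ and $p_w$ are non-decreasing, so Lemmas \ref{lem:lower} and \ref{lem:upper}, applied to $m$, give:
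$$ f(n)\leq 4p_w((2b+4)n)\qquad\text{and}\qquad p_w(n)\leq(2b+8)f(4n). $$
Hence $f\sim p_w$.
\end{proof}

\begin{rem}
Our constants depend only on $f(1)$, and over a fixed alphabet such a dependence is unavoidable. In \cite{GMZ} the alphabet grows with $f(1)$ and the constants are universal \cite[Remark 4.5]{GMZ}. The proof above gives this version as well.

For $d<0$, declare the $d$-sparse words to be all words over $\{0,1,\dots,1-d\}$. The three properties listed in Section \ref{sec:sparse} persist. Since $s_d(n)=(2-d)^n$ and $3-d\leq(2-d)^2$ for $d\leq 0$, both inequalities of Lemma \ref{lem:sparse} now hold for all $d\in\mathbb{Z}$. Take the minimum defining $d(n)$ over $\mathbb{Z}$, so that $d(1)=2-f(1)$. The separate case $d=0$ in the proof of Lemma \ref{lem:gap}(iii) then disappears, and that lemma holds with $b=2$. Sections \ref{sec:construction} and \ref{sec:complexity} apply without change. They produce a recurrent word $w$ on at most $f(1)$ letters such that, for all $n$:
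$$ f(n)\leq 4p_w(8n)\qquad\text{and}\qquad p_w(n)\leq 12f(4n). $$
\end{rem}

\end{document}
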